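\documentclass[12pt]{article}
\usepackage[top=3.3cm,bottom=3.2cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Da}{\mathsf{D}}
\newcommand{\dW}{\mathsf{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Almost Wintgen Ideal Submanifolds and the Absence of Topological Obstructions}
\author{Claude}
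\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Submanifolds of space forms satisfy the DDVV inequality
$\rho\leq c+H^2-\rho^\perp$, and in dimension $n\geq3$ equality at all points
is a very restrictive condition. We prove that approximate equality is
flexible. Every compact submanifold of codimension at least two is a
$C^1$-limit of $C^{1,1}$ submanifolds on which the two sides differ almost
everywhere by less than any prescribed positive constant. It is also a
$C^1$-limit of smooth submanifolds on which the difference tends to zero in
$L^p$ for all $p<\infty$. In particular, the conformally invariant
$L^{n/2}$-norm of the difference imposes no topological restriction. This
settles the case left open by Onti, Polymerakis and Vlachos. For $n\geq4$ we
also find the obstruction that does survive: the integral of
$(c+H^2-\rho)^s(c+H^2-\rho^\perp-\rho)^{n/2-s}$, $0\leq s\leq n/2$, bounds
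the Betti numbers $b_2,\dots,b_{n-2}$ if and only if $s\geq1$.
\end{abstract}

\section{Introduction}

A recurring theme in submanifold theory is that a sharp pointwise inequality
between intrinsic and extrinsic curvatures has a global counterpart: a compact
submanifold that comes close to equality has restricted topology. This paper
examines that principle for the DDVV inequality.

Let $f\colon M^n\to\Q_c^{n+m}$ be an immersion into the complete simply
connected space form of curvature $c$, and give $M^n$ the induced metric.
Denote by $\rho$ the normalized scalar curvature, by $H$ the length of the mean
curvature vector, and by $\rho^\perp=\|R^\perp\|/n(n-1)$ the normal scalar
curvature. The DDVV inequality asserts that the \emph{deficit}
$$
\Df_f=c+H^2-\rho^\perp-\rho
$$
is nonnegative. It is due to Wintgen \cite{Wi} for surfaces in $\R^4$, was
conjectured in general in \cite{DDVV}, and was proved by Ge and Tang \cite{GT}
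and by Lu \cite{Lu}. The immersion is called \emph{Wintgen ideal} if $\Df_f$
vanishes identically. For $n\geq3$ such submanifolds are very special. Away
from umbilical points they are foliated by open parts of round spheres of
dimension $n-2$ \cite{MX}, and they can be described locally in terms of
surfaces \cite{DT,DV}.

On the topological side, Shiohama and Xu \cite{SX2} bounded the Betti numbers
$b_1,\dots,b_{n-1}$ of a compact submanifold by a multiple of the integral of
$(c+H^2-\rho)^{n/2}$. Onti, Polymerakis and Vlachos \cite{OPV} brought the
normal curvature into this estimate. They gave bounds of the same form for the
functions $c+H^2-\lambda\rho^\perp-\rho$ with $0\leq\lambda<1$ and, when
$n\geq3$ and $c\geq0$, for $c+H^2-\rho^\perp-\rho_k$ with $k\leq n-1$. Here
$\rho_k$ is the mean of the $k$ smallest eigenvalues of the normalized Ricci
tensor. Both families end, for $\lambda=1$ and $k=n$, at the deficit itself.
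This leads to the question whether
\begin{equation}\label{question}
\int_{M^n}\Df_f^{\,n/2}\,dM\geq\varepsilon(n,m)\sum_{i=1}^{n-1}b_i(M^n;\Fi)
\end{equation}
holds with a positive constant. Superconformal surfaces violate
\eqref{question} for $n=2$, and so do the three-dimensional Wintgen ideal
submanifolds of $\Sf^6$ constructed in \cite{OPV}. For $n\geq4$, that paper
gives algebraic evidence against \eqref{question} and leaves the question open.

Our main result shows that much more is true than the failure of
\eqref{question}: in codimension at least two, \emph{every} compact submanifold
can be perturbed to one that is almost Wintgen ideal. In what follows,
manifolds are connected and have no boundary, but need not be orientable.
An immersion of class $C^{1,1}$, that is, with Lipschitz first derivatives,
has a bounded second fundamental form defined almost everywhere. Its
curvatures $\rho$ and $\rho^\perp$ are then given by the Gauss and Ricci
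equations.

\begin{theorem}\label{main1}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, $m\geq2$, be a smooth immersion of a
compact manifold, and let $\varepsilon>0$. Then there is a sequence of
immersions $f_j\colon M^n\to\Q_c^{n+m}$, bounded in $C^{1,1}$ and converging to
$f$ in $C^1$, each of which satisfies
$$
c+H^2-\rho^\perp-\varepsilon<\rho\leq c+H^2-\rho^\perp
$$
almost everywhere on $M^n$.
\end{theorem}

By regularization we obtain a statement in the smooth category.

\begin{theorem}\label{main2}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, $m\geq2$, be a smooth immersion of a
compact manifold. Then there are smooth immersions
$f_j\colon M^n\to\Q_c^{n+m}$, converging to $f$ in $C^{1,\gamma}$ for every
$\gamma<1$, such that
$$
\lim_{j\to\infty}\int_{M^n}\Df_{f_j}^{\,p}\,dM_j=0
\quad\text{for every}\;\;0<p<\infty,
$$
where $dM_j$ is the volume element induced by $f_j$.
\end{theorem}

Since the induced metrics converge, these conclusions are not an effect of
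rescaling. Taking $p=n/2$, we answer the above question in all dimensions and
codimensions.

\begin{corollary}\label{infimum}
Let $M^n$, $n\geq2$, be compact and let $m\geq2$. The infimum of
$\int_{M^n}\Df_f^{\,n/2}dM$ is zero in every regular homotopy class of smooth
immersions, and in every isotopy class of smooth embeddings, of $M^n$ into
$\Q_c^{n+m}$. Consequently, \eqref{question} holds with a positive constant
only in codimension one.
\end{corollary}

For instance, by Whitney's theorem every compact $n$-manifold embeds in
$\R^{2n}$ with arbitrarily small $L^{n/2}$-norm of the deficit. The assumption
$m\geq2$ is necessary in all three statements, since for hypersurfaces
$\rho^\perp=0$ and \eqref{question} is the inequality of Shiohama and Xu.

It is natural to ask how much of the function $c+H^2-\rho$ has to be put back
into the integrand in order to recover an obstruction. For the intermediate
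Betti numbers there is an exact threshold, and it does not depend on the
dimension.

\begin{theorem}\label{main3}
For $n\geq4$ and $m\geq2$ there is a constant $\varepsilon(n,m)>0$ such that
every $C^{1,1}$ immersion $f\colon M^n\to\Q_c^{n+m}$ of a compact manifold
satisfies
\begin{equation}\label{mixed}
\int_{M^n}(c+H^2-\rho)^s\,\Df_f^{\,n/2-s}\,dM
\geq\varepsilon(n,m)\sum_{i=2}^{n-2}b_i(M^n;\Fi)
\end{equation}
for all $1\leq s\leq n/2$ and every field $\Fi$. If $0\leq s<1$, then no
positive constant has this property, even for smooth embeddings of
$\Sf^k\times\Sf^{n-k}$ with any given $2\leq k\leq n-2$.
\end{theorem}

Hence one cannot ask for exact equality in Theorem \ref{main1}. Indeed, if
$b_i(M^n;\Fi)\neq0$ for some $2\leq i\leq n-2$, then $M^n$ has no Wintgen
ideal immersion of class $C^{1,1}$. Moreover, an immersion of such a manifold
with $\Df_f\leq\varepsilon$ must satisfy
$\int_{M^n}(c+H^2-\rho)\,dM\geq\varepsilon(n,m)\,\varepsilon^{1-n/2}$.

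One question remains open: we do not know whether the immersions in Theorem
\ref{main1} can be chosen smooth. Our construction produces discontinuities of
the second fundamental form, and after smoothing them we control the deficit
only in $L^p$.

The proof of Theorem \ref{main1} is a convex integration argument. Corrugations
in one direction produce second fundamental forms of rank one, which are far
from the equality case, so another building block is needed. We use
rotationally symmetric solutions of the equality condition for graphs of small
slope. They depend on an arbitrary holomorphic function, and Runge's theorem
allows us to smooth a crease with them, inside an arbitrarily thin layer and
with a deficit that does not depend on the thickness. Stacking many creases
takes care of all forms of rank one. An algebraic lemma then passes from these
to arbitrary forms.

The general scheme of laminations and Vitali coverings is that of Gromov
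\cite{Gr}, M\"uller and \v{S}ver\'ak \cite{MS}, and Kirchheim \cite{Ki}. The
convexity property in Lemma \ref{lamination} is a second order version of a
known property of supremal functionals \cite{BJW,RZ}. Our rotational solutions
are linear models of the rotational Wintgen ideal submanifolds of Li, Ma and
Wang \cite{LMW}. The use of Runge's theorem was inspired by the constructions
of minimal surfaces of Jorge and Xavier \cite{JX} and Nadirashvili \cite{Na}.
The lower bound in Theorem \ref{main3} follows the Morse theoretic method of
\cite{CL,SX,OPV}, and its integrand is suggested by the algebraic example in
Section 3 of \cite{OPV}.

The rest of the paper has five sections. Section 2 contains the algebraic lemma
just mentioned. In Section 3 we compare the deficit with the distance from the
equality case. Section 4 carries out the local construction, and Section 5
derives the results stated above. The examples that show the sharpness of
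Theorem \ref{main3} are given in Section 6.

\section{An auxiliary lemma}

Let $\Sy$ be the space of symmetric bilinear forms
$\beta\colon\R^n\times\R^n\to\R^m$, with the norm
$\|\beta\|^2=\sum_{i,j}\|\beta(e_i,e_j)\|^2$. We identify vectors of $\R^n$ with
linear forms, write $\xi\eta=(\xi\otimes\eta+\eta\otimes\xi)/2$, and denote the
inner product of $\R^n$ by $\I$. Thus $a\,\xi\eta$ and $a\,\I$ belong to $\Sy$
for $a\in\R^m$ and $\xi,\eta\in\R^n$. For $\xi\neq0$, let $|\beta|_\xi$ be the
norm of the traceless part of the restriction of $\beta$ to the hyperplane
$\xi^\perp$. It depends continuously on $\beta$ and $\xi$.

\begin{lemma}\label{auxiliary}
Let $n\geq2$, and let $\Phi\colon\Sy\to[0,\infty)$ have the following
properties for all $\beta,\beta'\in\Sy$, $a,h\in\R^m$ and $\xi\in\R^n$:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $|\Phi(\beta)-\Phi(\beta')|\leq\|\beta-\beta'\|$.
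\item $\Phi(\beta)\leq\max\{\Phi(\beta+a\,\xi^2),\Phi(\beta-a\,\xi^2)\}$.
\item $\Phi(h\,\I+a\,\xi^2)=0$.
\end{enumerate}
Then $\Phi$ vanishes identically.
\end{lemma}

\begin{proof}
We first show, by induction on $k$, that $\Phi$ vanishes on all forms
\begin{equation}\label{special}
\beta=h\,\I+a\,\xi^2+\sum_{i=1}^ka_i\,\xi\eta_i,
\qquad h,a,a_i\in\R^m,\;\;\xi,\eta_i\in\R^n.
\end{equation}
The case $k=0$ is $(iii)$. For $k\geq1$ and $t\neq0$, set
$\xi_t=\xi+\eta_k/(2t)$. As $t\to\pm\infty$ we have
$$
\beta+ta_k\,\xi^2
=h\,\I+(a+ta_k)\,\xi_t^2+\sum_{i=1}^{k-1}a_i\,\xi_t\eta_i+O(1/|t|).
$$
By $(i)$ and the induction hypothesis, $\Phi(\beta+ta_k\xi^2)$ tends to zero as
$t\to\pm\infty$. Then $(ii)$ gives $\Phi(\beta)=0$.

Given $\xi\neq0$, any $\beta\in\Sy$ is the sum of a form as in \eqref{special}
and of the traceless part of its restriction to $\xi^\perp$, extended by zero.
Hence $(i)$ yields $\Phi(\beta)\leq|\beta|_\xi$. Let $\kappa\in[0,1]$ be the
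least constant such that
$$
\Phi(\beta)\leq\kappa\,|\beta|_\xi
\quad\text{for all}\;\;\beta\in\Sy\;\;\text{and}\;\;\xi\neq0.
$$
It remains to prove that $\kappa=0$.

Fix $\beta$ and $\xi$ with $\sigma=|\beta|_\xi>0$, and let $S$ be the traceless
part of the restriction of $\beta$ to $\xi^\perp$. For some unit vector
$u\in\R^m$, the real form $\langle S,u\rangle$ has an eigenvalue of modulus at
least $\sigma/\sqrt{mn}$. Being traceless, it has eigenvalues of both signs of
modulus at least $\nu\sigma$, where $\nu=1/(n\sqrt{mn})$. Thus there are unit
vectors $\eta_\pm\in\xi^\perp$ with
$\pm\langle S(\eta_\pm,\eta_\pm),u\rangle\leq-\nu\sigma$. For $a=\nu\sigma u$ we
obtain
$$
|\beta\pm a\,\eta_\pm^2|_\xi^2
\leq\sigma^2-2\nu^2\sigma^2+\nu^2\sigma^2=(1-\nu^2)\sigma^2 .
$$
The forms $t^2\xi^2$ and $\eta_\pm^2$ agree on the hyperplane orthogonal to
$\xi-\eta_\pm/t$. Therefore
$$
\Phi(\beta\pm t^2a\,\xi^2)
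\leq\kappa\,|\beta\pm a\,\eta_\pm^2|_{\xi-\eta_\pm/t}.
$$
Using $(ii)$ and letting $t\to\infty$, we conclude that
$\Phi(\beta)\leq\kappa\sqrt{1-\nu^2}\,|\beta|_\xi$. This also holds when
$|\beta|_\xi=0$, and so the minimality of $\kappa$ forces $\kappa=0$.
\end{proof}

\section{Algebraic preliminaries}

From now on $n\geq2$ and $m\geq2$, and $C$ denotes positive constants that
depend only on $n$ and $m$. For $\beta\in\Sy$, let $\mathring\beta$ be its
traceless part, and let $B_1,\dots,B_m$ be the symmetric matrices of the
components of $\mathring\beta$ in an orthonormal basis of $\R^m$. Set
$$
\Da(\beta)=\frac{1}{n(n-1)}\bigg(\|\mathring\beta\|^2
-\Big(\sum_{a,b=1}^m\|[B_a,B_b]\|^2\Big)^{1/2}\bigg).
$$
This function is invariant under $O(n)\times O(m)$. If the second fundamental
form $\alpha_f$ of an immersion is viewed as an element of $\Sy$ by means of
orthonormal bases, then the Gauss and Ricci equations give
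\begin{equation}\label{gauss}
c+H^2-\rho=\frac{\|\mathring\alpha_f\|^2}{n(n-1)}
\quad\text{and}\quad\Df_f=\Da(\alpha_f).
\end{equation}
The theorem of Ge and Tang \cite{GT} and Lu \cite{Lu} states that $\Da\geq0$,
and that the zero set of $\Da$ is the closed cone $\W$ of all forms
\begin{equation}\label{normal}
h\,\I+\mu\big(u_1(\xi^2-\eta^2)+2u_2\,\xi\eta\big).
\end{equation}
Here $h\in\R^m$, $\mu\geq0$, and the pairs $\xi,\eta\in\R^n$ and
$u_1,u_2\in\R^m$ are orthonormal. We identify $\Cx$ with the first coordinate
plane of $\R^m$. Then
\begin{equation}\label{complex}
h\,\I+\lambda(\xi+i\eta)^2\in\W
\quad\text{for all}\;\;h,\lambda\in\Cx\;\;\text{and orthonormal}\;\;\xi,\eta.
\end{equation}

Let $\dW(\beta)$ be the distance from $\beta$ to $\W$. The function $\dW$ is
$1$-Lipschitz, positively homogeneous of degree one and
$O(n)\times O(m)$-invariant, and it depends only on $\mathring\beta$.

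\begin{proposition}\label{stability}
For all $\beta\in\Sy$ we have
$$
C^{-1}\dW(\beta)^2\leq\Da(\beta)\leq C\,\dW(\beta)^2 .
$$
\end{proposition}

\begin{proof}
The functions $\Da$ and $\dW^2$ are continuous and homogeneous of degree two,
depend only on $\mathring\beta$, and have the same zeros. By compactness, it
suffices to consider traceless forms $\beta$ with $\|\beta\|=1$ and
$\dW(\beta)$ small. Near a nonzero traceless element of $\W$ the function $\Da$
is smooth, and it attains its minimum along $\W$. Taylor's formula at a point
of $\W$ nearest to $\beta$ gives the upper bound.

For the lower bound, consider
$$
G=G(B_1,\dots,B_m)=\Big(\sum_a\|B_a\|^2\Big)^2-\sum_{a,b}\|[B_a,B_b]\|^2 .
$$
This expression is nonnegative for any number of traceless symmetric matrices,
and in our case $G\leq2n(n-1)\Da(\beta)$. Choose the basis of $\R^m$ so that
the $B_a$ are mutually orthogonal, with nonincreasing norms. We have
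\begin{equation}\label{split}
G=G(B_1,B_2)+G(B_3,\dots,B_m)+2\sum_{a\geq3}J(B_a),
\end{equation}
where
$$
J(B)=(\|B_1\|^2+\|B_2\|^2)\|B\|^2-\|[B_1,B]\|^2-\|[B_2,B]\|^2 .
$$

Suppose for a moment that $\beta\in\W$, so that $4\mu^2=1$ in \eqref{normal},
and use an orthonormal basis of $\R^n$ that begins with $\xi,\eta$. If $B$ is
symmetric and orthogonal to $B_1$ and $B_2$, then its upper left $2\times2$
block is a multiple of the identity. Denoting by $X$ its upper right
$2\times(n-2)$ block, we find
$$
\|[B_1,B]\|^2+\|[B_2,B]\|^2=4\mu^2\|X\|^2\leq\|B\|^2/2 .
$$
Hence $J(B)\geq\|B\|^2/2$. By continuity and compactness,
$J(B_a)\geq\|B_a\|^2/4$ for $a\geq3$ whenever $\dW(\beta)$ is small. Thus
\eqref{split} yields
\begin{equation}\label{tail}
\sum_{a\geq3}\|B_a\|^2\leq2G\quad\text{and}\quad G(B_1,B_2)\leq G.
\end{equation}

The complex symmetric matrix $Z=B_1+iB_2$ has a Takagi decomposition
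$Z=\sum_j\sigma_jv_jv_j^T$, where $\sigma_1\geq\dots\geq\sigma_n\geq0$ and
$v_1,\dots,v_n$ is a unitary basis of $\Cx^n$. From $[Z,Z^*]=-2i[B_1,B_2]$ we
obtain
$$
G(B_1,B_2)=\|Z\|^4-\frac12\|[Z,Z^*]\|^2
=2\sum_{j<l}\sigma_j^2\sigma_l^2+\|Z^2\|^2 .
$$
Since $\|Z\|$ is close to $1$, we have $\sigma_1^2\geq1/(2n)$, and so
$\|Z-\sigma_1v_1v_1^T\|\leq C\sqrt G$. As $Z$ is traceless, it follows that
$|v_1^Tv_1|\leq C\sqrt G$. Therefore $v_1$ lies within $C\sqrt G$ of
$(\xi+i\eta)/\sqrt2$ for some orthonormal pair $\xi,\eta$. Now \eqref{complex}
and \eqref{tail} give $\dW(\beta)^2\leq CG$.
\end{proof}

\section{The local construction}

In this section we work with maps from $\R^n$ to $\R^m$, whose Hessians play
the role of the second fundamental form. We write the points of $\R^n$ as
$(x,y)\in\R\times\R^{n-1}$, and set $r=\|y\|$ and $x_+=\max\{x,0\}$.

\subsection{The relaxed distance}

For a bounded open set $\Omega\subset\R^n$, let $\Ts(\Omega)$ be the space of
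$C^{1,1}$ maps $\varphi\colon\R^n\to\R^m$ such that $\varphi$ and
$\nabla\varphi$ vanish outside $\Omega$. The Hessian $\nabla^2\varphi$ exists
almost everywhere, takes values in $\Sy$, and vanishes almost everywhere outside
$\Omega$. By the Arzel\`a--Ascoli theorem, a pointwise convergent series of
elements of $\Ts(\Omega)$ has its sum in $\Ts(\Omega)$, provided that the
Hessians of the partial sums are uniformly bounded.

We define
\begin{equation}\label{Phi}
\Phi(\beta)=\inf_{\Omega,\varphi}\;
\esssup_\Omega\,\dW(\beta+\nabla^2\varphi),
\end{equation}
where $\Omega$ runs over the nonempty bounded open sets whose boundary has
measure zero, and $\varphi\in\Ts(\Omega)$. Like $\dW$, the function $\Phi$ is
$1$-Lipschitz, positively homogeneous and $O(n)\times O(m)$-invariant, and it
depends only on $\mathring\beta$. Our goal is to prove that $\Phi=0$.

\begin{lemma}\label{filling}
Let $\Omega$ and $\varphi$ be as in \eqref{Phi}, and let $U\subset\R^n$ be
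nonempty, bounded and open. Then there are maps $\tilde\varphi\in\Ts(U)$ of
arbitrarily small $C^1$-norm such that $\nabla^2\tilde\varphi|_U$ has the same
essential range as $\nabla^2\varphi|_\Omega$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem, almost all of $U$ is covered by countably many
disjoint sets $q_j+\ell_j\overline\Omega\subset U$, with $\sup_j\ell_j$ as small
as we wish. Take
$\tilde\varphi(q)=\sum_j\ell_j^2\,\varphi((q-q_j)/\ell_j)$.
\end{proof}

\begin{lemma}\label{lamination}
The function $\Phi$ satisfies condition $(ii)$ of Lemma \ref{auxiliary}.
\end{lemma}

\begin{proof}
We may assume that $\xi=dx$. The piecewise quadratic function
$$
\Theta(x,\ell)=
\begin{cases}
x^2/2-\ell^2/4&\text{if}\;\;|x|\leq\ell/2,\\
-(\ell-|x|)^2/2&\text{if}\;\;\ell/2\leq|x|\leq\ell,\\
0&\text{if}\;\;|x|\geq\ell
\end{cases}
$$
is of class $C^{1,1}$ on $\R^2$. For small $\tau>0$, set $\ell=\tau(1-r^2)$ and
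$\Omega=\{|x|<\ell\}$. Then $\varphi=\Theta(x,\ell)\,a$ belongs to
$\Ts(\Omega)$. On the open sets $\Omega_+=\{|x|<\ell/2\}$ and
$\Omega_-=\{\ell/2<|x|<\ell\}$ we have
$\nabla^2\varphi=\pm a\,dx^2+O(\tau)$, respectively. Lemma \ref{filling}
provides $\varphi_\pm\in\Ts(\Omega_\pm)$ such that
$$
\dW(\beta\pm a\,dx^2+\nabla^2\varphi_\pm)\leq\Phi(\beta\pm a\,dx^2)+\tau
$$
almost everywhere on $\Omega_\pm$. We use $\varphi+\varphi_++\varphi_-$ in
\eqref{Phi} and let $\tau\to0$.
\end{proof}

\subsection{Smoothing a crease}

To a holomorphic function $g$ on an open subset of $\Cx$ we associate the
complex valued function
$$
Tg(x,y)=g(x+ir)-ir\,g'(x+ir),
$$
defined at those points of $\R^n$ for which $x+ir$ lies in the domain of $g$.

\begin{lemma}\label{rotational}
The function $Tg$ is of class $C^2$, and
\begin{equation}\label{hessian}
\nabla^2Tg=g''\,\I-ir\,g'''\,(dx+i\,dr)^2\in\W .
\end{equation}
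Here the derivatives of $g$ are evaluated at $x+ir$, and the last term is
understood to be zero where $r=0$.
\end{lemma}

\begin{proof}
For $u=Tg$ and $r>0$ we have
\begin{equation}\label{first}
u_x=g'-irg''\quad\text{and}\quad u_r=rg''.
\end{equation}
Hence $u_{xx}=g''-irg'''$, $u_{xr}=rg'''$ and $u_{rr}=g''+irg'''$. Substituting
in
$$
\nabla^2u=u_{xx}\,dx^2+2u_{xr}\,dx\,dr+u_{rr}\,dr^2
+\frac{u_r}{r}\,(\I-dx^2-dr^2),
$$
we obtain the formula in \eqref{hessian}. The first and second derivatives
extend continuously to the axis $r=0$, so $u$ is of class $C^2$. Its Hessian
lies in $\W$ by \eqref{complex}.
\end{proof}

Fix once and for all a smooth function $\psi\colon[0,\infty)\to[0,1]$ with
$\psi=1$ on $[0,1/4]$ and $\psi=0$ on $[1/2,\infty)$. The function $\psi(r)x_+$
has a crease along a disc. Any smoothing of it within a layer of width $\delta$
has a Hessian of order at least $1/\delta$. The next lemma, which is the heart
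of the construction, says that this Hessian can be kept at bounded distance
from $\W$.

\begin{lemma}\label{crease}
For every $0<\delta<1$ there is a function $w\colon\R^n\to\Cx$, locally of
class $C^{1,1}$, that agrees with $\psi(r)x_+$ outside a compact subset of
$\{|x|<\delta,\,r<1\}$ and satisfies
$$
\dW(\nabla^2w)\leq C\quad\text{almost everywhere on}\;\;\{|x|<1\}.
$$
The constant $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $P$ be the function on $(0,\infty)$ that vanishes for $r\geq1/2$ and
satisfies
$$
P'(r)=r\int_r^\infty\frac{\psi(t)}{2t^2}\,dt .
$$
Then $P'-rP''=\psi/2$. On $(0,1/4]$ the function $P$ is a polynomial of degree
at most two. We may therefore extend it to a smooth real function on $\R$
supported in $[-1/2,1/2]$. Moreover, $R=P-rP'$ is an even polynomial near
$r=0$, so that $R(r)$ is a smooth function of $y$. Set
$$
v(x,y)=
\begin{cases}
iR(r)+x\,\psi(r)/2&\text{if}\;\;x>0,\\
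0&\text{if}\;\;x\leq0.
\end{cases}
$$
This function is smooth away from the disc $\{x=0,\,r\leq1/2\}$.

We first show that $v$ has the same singularity as one of the functions in
Lemma \ref{rotational}. The Cauchy integral
$$
g(z)=\frac{i}{2\pi}\int_\R\frac{P(t)}{z-it}\,dt
$$
is holomorphic off the segment $i[-1/2,1/2]$, and $g^{(k)}=O(|z|^{-k-1})$ at
infinity. Integration by parts shows that $g^{(k)}$ is given by the same
integral with $(-i)^kP^{(k)}$ in place of $P$. By the Plemelj formulas, each
$g^{(k)}$ extends continuously to the imaginary axis from either side, and the
jumps from left to right at the point $ir$ are
$$
[g]=iP(r),\qquad[g']=P'(r),\qquad[g'']=-iP''(r).
$$
Using \eqref{first}, we find that the jumps across the hyperplane $x=0$ are
$$
[Tg]=iR,\qquad[\partial_xTg]=P'-rP''=\psi/2,\qquad
[\partial_rTg]=-irP''=iR'.
$$
These coincide with the jumps of $v$, $\partial_xv$ and $\partial_rv$. By
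\eqref{hessian}, the Hessian of $Tg$ is bounded on both sides of the
hyperplane. Hence $e=v-Tg$ extends to a $C^{1,1}$ function on $\{|x|<2\}$ with
$\|\nabla^2e\|\leq C$. So far nothing depends on $\delta$.

Next, we replace $g$ by a polynomial near the disc. The notched square
$$
K=\{|\mathrm{Re}\,z|\leq2,\;|\mathrm{Im}\,z|\leq2\}\smallsetminus
\{|\mathrm{Re}\,z|<\delta/4,\;\mathrm{Im}\,z<5/8\}
$$
is compact, has connected complement, and does not meet $i[-1/2,1/2]$. By
Runge's theorem, $g$ is a uniform limit of polynomials on $K$. All derivatives
then converge uniformly on compact subsets of the interior of $K$. Consider the
open cover of $\R^n$ by
$$
U_1=\{|x|<\delta/2,\;r<3/4\}\quad\text{and}\quad
U_2=\R^n\smallsetminus\{|x|\leq\delta/3,\;r\leq2/3\},
$$
and choose a smooth function $\chi$ with compact support in
$\{|x|<\delta,\,r<1\}$ that equals $1$ on $U_1$. For points of $U_2$ in the
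support of $\chi$, the number $x+ir$ stays in a compact subset of the interior
of $K$. By \eqref{hessian} and \eqref{first}, there is therefore a polynomial
$p$ such that $\|\nabla^2(\chi\,T(p-g))\|\leq1$ on $U_2$. Define
$$
v_\delta=
\begin{cases}
e+Tp&\text{on}\;\;U_1,\\
v+\chi\,T(p-g)&\text{on}\;\;U_2.
\end{cases}
$$
The two expressions agree on $U_1\cap U_2$. Thus $v_\delta$ is locally of class
$C^{1,1}$, and it equals $v$ outside the support of $\chi$. On
$U_2\cap\{|x|<2\}$ we have $\|\nabla^2v_\delta\|\leq C$. On $U_1$ we have no
such bound, but $\nabla^2Tp\in\W$ by Lemma \ref{rotational}, and so
$\dW(\nabla^2v_\delta)\leq\|\nabla^2e\|\leq C$.

Finally, we cancel the term $iR$ by setting
$$
w(x,y)=v_{\delta/2}(x+\delta/2,y)+\overline{v_{\delta/2}(x-\delta/2,y)}.
$$
This function equals $\psi(r)x_+$ outside a compact subset of
$\{|x|<\delta,\,r<1\}$. For $x<0$ the second summand vanishes. For $0<x<1$ the
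first summand equals $v(x+\delta/2,y)$, whose Hessian is bounded by $C$. Since
$\dW$ is invariant under complex conjugation, the required estimate follows.
\end{proof}

\subsection{Forms of rank one}

We now cancel the constant form $dx^2$ by concentrating it on disjoint creases.
Fix a smooth convex function $\theta$ on $\R$ with $\theta(x)=x_+$ for
$|x|\geq1/2$. The function
$$
\omega(x,y)=\theta''(x)\,\psi(r)
$$
is nonnegative, has positive integral, and is supported in the cylinder
$N=\{|x|\leq1,\,r\leq1\}$. Let $\Omega_0$ be the open unit ball of $\R^n$.

\begin{lemma}\label{bumps}
For every $\varepsilon>0$ there are a constant $L\geq1$, a sequence of
cylinders $N_j=q_j+\ell_jN\subset\Omega_0$ that is locally finite in
$\Omega_0$, and numbers $0\leq\lambda_j\leq L$ with the following properties:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Each $N_j$ meets at most $L$ of the cylinders, and $\ell_k\leq L\ell_j$
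whenever it meets $N_k$.
\item For every $q\in\Omega_0$ we have
$\big|1-\sum_j\lambda_j\,\omega((q-q_j)/\ell_j)\big|\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $\Omega_0$ into cubes $Q_i$ of side $\sigma_i$,
and the associated partition of unity $\chi_i$ (see \cite[Chapter VI]{St}). The
function $\chi_i$ is supported in the concentric cube $\frac98Q_i$ and satisfies
$\|\nabla\chi_i\|\leq C/\sigma_i$. The cubes $\frac65Q_i$ form a locally finite
family in $\Omega_0$. Each of them meets at most $C$ others, and these have
comparable sides.

For small $\kappa>0$, approximate $\chi_i$ by the finite sum
$$
\tilde\chi_i(q)=\frac{\kappa^n}{\int\omega}
\sum_{q'\in\kappa^2\sigma_i\mathbb{Z}^n}\chi_i(q')\,
\omega\Big(\frac{q-q'}{\kappa\sigma_i}\Big).
$$
Without the factors $\chi_i(q')$, the right hand side would be a Riemann sum
equal to $1+O(\kappa)$. Since $\chi_i(q')=\chi_i(q)+O(\kappa)$ in every term
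that contributes, we have $|\tilde\chi_i-\chi_i|\leq C\kappa$. There are at most
$C\kappa^{-2n}$ lattice points $q'$ with $\chi_i(q')\neq0$, and the
corresponding cylinders $q'+\kappa\sigma_iN$ lie in $\frac65Q_i$. If $\kappa$ is
small enough, the terms of all the sums $\tilde\chi_i$ together form the
required family.
\end{proof}

\begin{proposition}\label{mainprop}
The function $\Phi$ vanishes identically.
\end{proposition}

\begin{proof}
By Lemmas \ref{auxiliary} and \ref{lamination} and the invariance properties of
$\Phi$, it suffices to prove that $\Phi(dx^2)=0$, where $dx^2$ is viewed as a
form with values in $\R\subset\Cx\subset\R^m$.

Fix $\varepsilon>0$, take the family given by Lemma \ref{bumps}, write
$q_j=(x_j,y_j)$, and set $\delta=1/(10L(L+1))$. We claim that there are numbers
$t_j\in(1/4,3/4)$ for which the sets
$$
S_j=\big\{(x,y)\in N_j:\big||x-x_j|-t_j\ell_j\big|<\delta\ell_j\big\}
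$$
are pairwise disjoint. We choose them one after the other. If $k<j$ and $N_k$
meets $N_j$, then $S_k$ lies in two slabs of the form
$|x-x_*|<\delta L\ell_j$. The set $S_j$ misses such a slab unless $t_j$ lies in
a certain interval of length $2\delta(L+1)$. The excluded values of $t_j$ thus
have total measure at most $4\delta L(L+1)<1/2$, and the claim follows.

Now let $0<\tau<1/2$, and let $w$ be the function given by Lemma \ref{crease}
for the width $\tau\delta$. For $t\in(1/4,3/4)$, set
$$
\phi_t(x,y)=\frac\tau2\big(w(x-\tau t,y)+w(x+\tau t,y)\big)
-\tau^2\,\theta(x/\tau)\,\psi(r).
$$
Both terms equal $\tau\psi(r)x_+$ when $|x|\geq\tau(3/4+\delta)$, and both
vanish when $r\geq1$. Hence $\phi_t$ is a $C^{1,1}$ function supported in
$\{|x|\leq\tau,\,r\leq1\}$, and its Hessian is bounded independently of $t$.
Write
$$
\nabla^2\phi_t=-\omega(x/\tau,y)\,dx^2+E_t .
$$
On $\{|x|\leq\tau\}$, the Hessian of $\tau^2\theta(x/\tau)\psi(r)$ differs from
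$\omega(x/\tau,y)\,dx^2$ by at most $C\tau$. On the same set, the Hessian of
$w(x\mp\tau t,y)$ is bounded by $C$ outside the slab $|x\mp\tau t|<\tau\delta$.
These two slabs are disjoint. Therefore Lemma \ref{crease} gives, almost
everywhere,
\begin{equation}\label{error}
\dW(E_t)\leq C\tau,\qquad\text{and}\qquad
\|E_t\|\leq C\tau\;\;\text{where}\;\;\big||x|-\tau t\big|\geq\tau\delta .
\end{equation}

Let $\Lambda(x,y)=(\tau x,y)$ and $\Omega=\Lambda(\Omega_0)$, and define
$$
\varphi(q)=\sum_j\lambda_j\,\ell_j^2\,
\phi_{t_j}\Big(\frac{q-\Lambda q_j}{\ell_j}\Big).
$$
The $j$-th term is supported in $\Lambda(N_j)$, and every point lies in at most
$L$ of these sets. Thus the partial sums have uniformly bounded Hessians, and
$\varphi\in\Ts(\Omega)$. For almost every $q\in\Omega_0$ we have
$$
dx^2+\nabla^2\varphi(\Lambda q)
=\bigg(1-\sum_j\lambda_j\,\omega\Big(\frac{q-q_j}{\ell_j}\Big)\bigg)dx^2
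+\sum_j\lambda_j\,E_{t_j}\Big(\frac{\Lambda(q-q_j)}{\ell_j}\Big).
$$
The first term on the right has norm at most $\varepsilon$. The last sum has at
most $L$ nonzero terms. By \eqref{error}, those with $q\notin S_j$ have norm at
most $CL\tau$. There is at most one index with $q\in S_j$, and the
corresponding term lies within $CL\tau$ of $\W$. Consequently,
$$
\Phi(dx^2)\leq\varepsilon+CL^2\tau .
$$
Since $L$ does not depend on $\tau$, we may let first $\tau$ and then
$\varepsilon$ tend to zero.
\end{proof}

\section{Proofs of the Results}

\begin{proof}[Proof of Theorem \ref{main1}]
Given $p\in M^n$, choose normal coordinates of $\Q_c^{n+m}$ centered at $f(p)$
in which a neighborhood of $p$ is the graph of a smooth map $u$ from a
neighborhood of $0\in\R^n$ to $\R^m$, with $u(0)=0$ and $\nabla u(0)=0$. By
\eqref{gauss}, the deficit of the graph of any $C^{1,1}$ map $v$ is given at
almost every point $q$ by
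$$
\mathcal F\big(q,v(q),\nabla v(q),\nabla^2v(q)\big),
$$
where $\mathcal F$ is continuous and $\mathcal F(0,0,0,\beta)=\Da(\beta)$.

Let $\beta_0=\nabla^2u(0)$. By Propositions \ref{stability} and
\ref{mainprop}, there are $\Omega$ and $\varphi$ as in \eqref{Phi} such that
$\Da\leq\varepsilon/2$ on the essential range $\mathcal K$ of
$(\beta_0+\nabla^2\varphi)|_\Omega$. Since $\mathcal K$ is compact, there is
$\eta>0$ such that $\mathcal F<\varepsilon$ on the $\eta$-neighborhood of
$\{(0,0,0)\}\times\mathcal K$. Choose a small ball $U$ around the origin on
which
$$
\|q\|+\|u\|+\|\nabla u\|+\|\nabla^2u-\beta_0\|<\eta/2 .
$$
For any nonempty open set $U'\subset U$, Lemma \ref{filling} provides maps
$\tilde\varphi\in\Ts(U')$ of arbitrarily small $C^1$-norm with
$\beta_0+\nabla^2\tilde\varphi\in\mathcal K$ almost everywhere on $U'$. Once
this norm is small enough, the graph of $u+\tilde\varphi$ has deficit less than
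$\varepsilon$ almost everywhere over $U'$.

Cover $M^n$ by finitely many such coordinate balls $U_1,\dots,U_l$. The open
sets
$$
U_i'=U_i\smallsetminus(\overline U_1\cup\dots\cup\overline U_{i-1})
$$
are disjoint and cover almost all of $M^n$. We perform the above modification
on each of them. Each modification is of class $C^{1,1}$ on $M^n$ and agrees
with $f$ to first order outside $U_i'$. The result is therefore a $C^{1,1}$
immersion with deficit less than $\varepsilon$ almost everywhere. When the
$C^1$-norms of the maps $\tilde\varphi$ tend to zero, their Hessians remain
bounded, and we obtain the required sequence.
\end{proof}

We will use the following regularization twice. The image of a $C^{1,1}$
immersion of a compact manifold into $\Q_c^{n+m}$ lies in a single conformal
chart. By a partition of unity and convolution, the immersion is a $C^1$-limit
of smooth immersions whose second derivatives are uniformly bounded and
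converge almost everywhere. By dominated convergence, the integrals that appear
in Theorems \ref{main2} and \ref{main3} converge along this sequence.

\begin{proof}[Proof of Theorem \ref{main2}]
A sequence that is bounded in $C^{1,1}$ and converges in $C^1$ converges in
$C^{1,\gamma}$ for every $\gamma<1$. Hence, for each $j\geq2$, Theorem
\ref{main1} gives a $C^{1,1}$ immersion with deficit less than $1/j$ almost
everywhere, whose distance from $f$ in $C^{1,1-1/j}$ is less than $1/j$. By
regularization, we obtain a smooth immersion $f_j$ at distance less than $1/j$
from $f$ in the same norm, such that the mean value of $(\Df_{f_j})^j$ is less
than $j^{-j}$. By H\"older's inequality, the mean value of $(\Df_{f_j})^p$ is
less than $j^{-p}$ whenever $0<p\leq j$. Since the volumes converge, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infimum}]
An immersion sufficiently $C^1$-close to $f$ is regularly homotopic to $f$. If
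$f$ is an embedding, then it is an embedding isotopic to $f$. Thus the first
assertion follows from Theorem \ref{main2}. Applied to an embedding of
$\Sf^1\times\Sf^{n-1}$, it shows that \eqref{question} fails whenever $m\geq2$.
\end{proof}

For the next proof we recall a consequence of the Morse inequalities and of the
Chern--Lashof formula \cite{CL}, in the form given by Shiohama and Xu
\cite[p.~381]{SX}. Let $f\colon M^n\to\R^{n+m}$ be a smooth immersion of a
compact manifold, and let $U^iN_f$ be the set of unit normal vectors $\xi$ whose
shape operator $A_\xi$ has exactly $i$ negative eigenvalues. Then
\begin{equation}\label{CL}
\int_{U^iN_f}|\det A_\xi|\,d\varSigma\geq\Vol(\Sf^{n+m-1})\,b_i(M^n;\Fi),
\end{equation}
where $d\varSigma$ is the volume element of the unit normal bundle.

\begin{proof}[Proof of Theorem \ref{main3}]
Since $\Df_f\leq c+H^2-\rho$, it suffices to prove \eqref{mixed} for $s=1$. By
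regularization we may assume that $f$ is smooth. If the ambient metric is
multiplied by $e^{2u}$, then the components of $\mathring\alpha_f$ in
orthonormal bases are multiplied by $e^{-u}$, and the volume element by
$e^{nu}$. By \eqref{gauss}, the integral in \eqref{mixed} is therefore
conformally invariant for every $s$, and we may assume that $c=0$.

Let $\xi$ be a unit normal vector, and let $\kappa_1\leq\dots\leq\kappa_n$ be
the eigenvalues of $A_\xi$. For a form as in \eqref{normal}, the $n-2$ middle
eigenvalues of every shape operator coincide. Since the ordered eigenvalues of
a symmetric matrix are $1$-Lipschitz functions of it, we obtain
$$
\kappa_{n-1}-\kappa_2\leq2\,\dW(\alpha_f).
$$
We also have $\kappa_n-\kappa_1\leq\sqrt2\,\|\mathring\alpha_f\|$. If
$\xi\in U^iN_f$ with $2\leq i\leq n-2$, then $\kappa_2<0\leq\kappa_{n-1}$. Hence
$|\kappa_1|$ and $|\kappa_n|$ are at most $\kappa_n-\kappa_1$, and the other
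$|\kappa_j|$ are at most $\kappa_{n-1}-\kappa_2$. Proposition \ref{stability}
and \eqref{gauss} now give
$$
|\det A_\xi|\leq2\|\mathring\alpha_f\|^2\big(2\,\dW(\alpha_f)\big)^{n-2}
\leq C\,(H^2-\rho)\,\Df_f^{\,n/2-1}.
$$
Integrating over the disjoint sets $U^iN_f$, $2\leq i\leq n-2$, and using
\eqref{CL}, we obtain \eqref{mixed}.

The last assertion of the theorem follows from Proposition \ref{examples}
below. Indeed, those examples can be placed in any $\Q_c^{n+m}$ with $m\geq2$ by
a totally geodesic inclusion followed by a conformal map.
\end{proof}

\section{Counterexamples to inequality \eqref{mixed} for $s<1$}

The examples are double branched covers of a great sphere, whose curvature
concentrates along the branch locus.

\begin{proposition}\label{examples}
For $2\leq k\leq n-2$ there are smooth embeddings $f_t$, $0<t\leq1$, of
$M^n=\Sf^k\times\Sf^{n-k}$ into $\Sf^{n+2}$ such that
$$
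\lim_{t\to0}\int_{M^n}(1+H^2-\rho)^s\,\Df_{f_t}^{\,n/2-s}\,dM_t=0
\quad\text{for every}\;\;0\leq s<1.
$$
\end{proposition}

\begin{proof}
Write the points of $\Sf^n\subset\R\times\R^k\times\R^{n-k}$ as
$X=(x_0,x',x'')$, and consider the function
$$
F(X)=\|x'\|^2-\|x''\|^2+2ix_0 .
$$
Along $K=F^{-1}(0)$, the gradients of its real and imaginary parts are
orthogonal and have length two. In particular,
$$
M^n=\{(X,w)\in\Sf^n\times\Cx:w^2=F(X)\}
$$
is a smooth compact manifold. For $w=u+iv$, its equations are $x_0=uv$ and
$$
\|x'\|^2+v^2=\|x''\|^2+u^2,\qquad u^2v^2+\|x'\|^2+\|x''\|^2=1 .
$$
The first of these defines the cone over $\Sf^k\times\Sf^{n-k}$. The second has
exactly one solution on each ray of this cone, and the solution depends smoothly
on the ray. Thus $M^n$ is diffeomorphic to $\Sf^k\times\Sf^{n-k}$.

We identify $\Sf^n\times\Cx$ with an open subset of $\Sf^{n+2}$ by means of
$(X,\zeta)\mapsto(X,\zeta)/\sqrt{1+|\zeta|^2}$, and set $f_t(X,w)=(X,tw)$. The
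round metric takes the form $g=g_{\Sf^n}+|d\zeta|^2+O(|\zeta|^2)$. The function
$z=F$ and the nearest point projection onto $K$ identify a neighborhood of $K$
in $\Sf^n$ with $\{|z|\leq r_0\}\times K$. Over this neighborhood we have
$$
g=g_0+O(|z|+|\zeta|^2),\quad\text{where}\quad
g_0=\tfrac14|dz|^2+|d\zeta|^2+g_K,
$$
and $f_t(M^n)$ coincides with $\Gamma_t\times K$, where $\Gamma_t$ is the
holomorphic curve $\zeta^2=t^2z$.

With respect to the product metric $g_0$, the second fundamental form
$\alpha_0$ of $\Gamma_t\times K$ is that of $\Gamma_t$. It lies in $\W$ by
\eqref{complex}. Viewing $\Gamma_t$ as the graph $z=\zeta^2/t^2$, we find
$$
\|\alpha_0\|\leq C\,t\,(t^2+|z|)^{-3/2},
\quad\text{and hence}\quad|z|\,\|\alpha_0\|\leq C.
$$
The curves $\Gamma_t$ are homothetic to each other and have finite total
curvature, so the integral of $\|\alpha_0\|^2$ is bounded independently of $t$.

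We now compare $\alpha_{f_t}$ with $\alpha_0$. The Levi-Civita connections of
$g$ and $g_0$ differ by a bounded tensor. Along $\Gamma_t\times K$, the two
metrics differ by $O(|z|)$. In suitable orthonormal bases we therefore have
$$
\|\alpha_{f_t}-\alpha_0\|\leq C\,(1+|z|\,\|\alpha_0\|)\leq C.
$$
By Proposition \ref{stability} and \eqref{gauss}, both $\Df_{f_t}$ and the
integral of $1+H^2-\rho$ are bounded on $\{|F|\leq r_0\}$, uniformly in $t$.

Fix $0<r\leq r_0$. The part of $f_t(M^n)$ where $|F|\leq r$ has volume at most
$C(r^2+t^2r)$. By H\"older's inequality, it contributes at most
$C(r^2+t^2r)^{1-s}$ to the integral in the statement. On the part where
$|F|\geq r$, the maps $f_t$ converge smoothly to a totally geodesic immersion,
so the contribution of this part tends to zero. The upper limit of the integral
is thus at most $Cr^{2(1-s)}$, and we let $r\to0$.
\end{proof}

\end{document}
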